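\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}

\begin{document}

\title[Regularity of semi-positive metrics]
{On the regularity of semi-positive metrics on nef and big line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nef and big line bundle on a projective manifold which has a bounded Hermitian metric with semi-positive curvature current but no continuous one.
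We also show that a continuous semi-positive metric cannot in general be replaced by one with a prescribed modulus of continuity, nor a metric of class $C^r$ by one of class $C^s$ with $s>r$.
The main tool is a realization of systems of functional inequalities by big line bundles.
\end{abstract}

\maketitle

\section{Introduction}

A semi-ample line bundle has a smooth Hermitian metric with semi-positive curvature.
We study the regularity of semi-positive metrics on line bundles which are only nef.
The question is whether the existence of one such metric without poles implies the existence of a more regular one.
We answer it in the negative at every level between boundedness and smoothness, even for big line bundles.

We begin with what is known.
Let $L$ be a line bundle on a complex projective manifold $X$.
We call a possibly singular Hermitian metric on $L$ {\it semi-positive} if its local weight functions are plurisubharmonic (psh), and we measure its regularity by that of these functions.
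For $0<r<s<\infty$, the conditions that $L$ has a semi-positive metric of a given class are related by
\begin{equation}\label{eq:chain}
C^\infty\ \Rightarrow\ C^s\ \Rightarrow\ C^r\ \Rightarrow\ \text{continuous}\ \Rightarrow\ \text{bounded}\ \Rightarrow\ L\ \text{is nef},
\end{equation}
where $C^r$ is a H\"older class if $r$ is not an integer.
Demailly, Peternell and Schneider showed that the last implication cannot be reversed \cite[Example 1.7]{DPS}, and there is also a big counterexample \cite[Example 5.4]{BEGZ}.
At the other end, Brunella \cite{B} and Koike \cite{K1} obtained smooth semi-positive metrics on some line bundles which are not semi-ample.
Concerning the intermediate steps, Filip and Tosatti \cite{FT}, using a theorem of Cantat and Dupont \cite{CD}, found classes on K3 surfaces which contain a positive current with H\"older continuous potentials but no smooth semi-positive form.
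Those classes are irrational and not big.
We know of no earlier example of a line bundle separating two of the first five conditions in (\ref{eq:chain}).

By a {\it modulus of continuity} we mean a non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ which tends to $0$ at $0$.
A metric {\it has modulus $\omega$} if it is $e^{-v}$ times a smooth metric, where $|v(p)-v(q)|\leq C\omega(Cd(p,q))$ for a constant $C$ and a Riemannian distance $d$.
Our main result is the following.

\begin{theorem}\label{main}
$(i)$ There exist a projective manifold $X$ and a nef and big line bundle on $X$ which has a bounded semi-positive metric but no continuous semi-positive metric.

$(ii)$ For every modulus of continuity $\omega$, there exist a projective manifold $X$ and a nef and big line bundle on $X$ which has a continuous semi-positive metric but no semi-positive metric with modulus $\omega$.

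$(iii)$ For all real numbers $0<r<s$, there exists a line bundle on a smooth projective surface which has a semi-positive metric of class $C^r$ but none of class $C^s$.
\end{theorem}

These properties depend only on the ray spanned by $c_1(L)$, so nothing is gained by passing to a power of $L$ or to a numerically equivalent line bundle.
In $(i)$ and $(ii)$, the manifold $X$ is a projective bundle over a product of three projective spaces. In particular it is rational.
Its dimension is large, and we do not determine the smallest dimension in which such examples exist.

The idea behind $(i)$ and $(ii)$ is as follows.
A semi-positive metric is constant along each curve on which $L$ is trivial, and on a unitary flat projective bundle it is invariant under the closure of the holonomy group.
By combining these two kinds of subvarieties, we can force the potential $u$ of the metric to satisfy any given finite list of inequalities
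\[
u\circ a\leq u\circ b+c
\]
on a submanifold $Y\subset X$, where $a$ and $b$ are morphisms to $Y$ and $c$ is a function of algebraic origin.
Conversely, a large class of solutions extends to $X$ (Proposition \ref{prop:real}).
The extension combines Richberg's patching \cite{R} with a device used by Koike in \cite{K1} and \cite[\S5.2]{K2}, which is to glue a metric defined near a subvariety to a global metric with poles along it.
We then write down a system of four inequalities depending on a complex number $\theta$ of modulus one.
It always has a bounded solution, and it has a continuous one exactly when the small divisors $\theta^k-1$ are not too small.

The examples in $(iii)$ are more elementary. They are not big, but they give big examples on threefolds, and we obtain the following.

\begin{corollary}\label{main_cor}
None of the implications in $(\ref{eq:chain})$ can be reversed for nef and big line bundles on projective manifolds.
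\end{corollary}

The paper is arranged as follows.
In \S2 we fix notation and collect the standard results which we use.
In \S3 we define systems of inequalities and realize them by line bundles.
Theorem \ref{main} is proved in \S4.
In \S5 we give two further examples and prove Corollary \ref{main_cor}.

\section{Preliminaries}

\subsection{A review of weights}

For a line bundle $L$ on a reduced complex space, let $L^\times$ be the complement of the zero section in the dual bundle $L^{-1}$.
A {\it weight} on $L$ is a function $\Phi\colon L^\times\to\mathbb{R}$ such that $\Phi(c\xi)=\Phi(\xi)+\log|c|^2$ for $c\in\CC^*$.
Weights correspond to metrics on $L$: the function $e^\Phi$ is the squared norm of the dual metric.
They can be pulled back, they add under tensor products, and the difference of two weights on $L$ is a function on the base.

On a manifold, the metric is semi-positive if and only if $\Phi$ is psh.
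In this case $\Phi$ extends to a psh function on $L^{-1}$, equal to $-\infty$ on the zero section.
A weight is called bounded, continuous, and so on, if its difference from a smooth weight is so.
A line bundle with a bounded psh weight has non-negative degree on every compact curve, so it is nef.
We regard a weight on $A\boxtimes\OO(1)$ over $Y\times\PP^m$ as a function of $(\xi,v)\in A^\times\times(\CC^{m+1}\setminus\{0\})$.

A {\it Fubini--Study weight} is a weight $\xi\mapsto\log\sum_{i=0}^m|\langle f_i,\xi\rangle|^2$, where the $f_i$ are holomorphic sections without common zeros.
It is the pull-back of $\log\|v\|^2$ by the morphism $[f_0:\dots:f_m]$.
The sum of two Fubini--Study weights is the Fubini--Study weight defined by the products of the sections.

Throughout the paper, $T$ denotes a fixed copy of $\PP^1$.
Let $M$ be a manifold with a holomorphic map $\pi\colon M\to T$.
A function $u$ on $M$ is {\it fibrewise Lipschitz} if every point has a neighborhood $U$ and a constant $C$ such that $|u(p)-u(q)|\leq Cd(p,q)$ for all $p,q\in U$ with $\pi(p)=\pi(q)$.
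Such a function need not be continuous.
The property is preserved by sums, by maxima, and by pull-back under holomorphic maps over $T$.

\subsection{Some standard results}

Let $B$ be a compact Riemann surface with universal covering $\widetilde B$, let $\varrho\colon\pi_1(B)\to U(m+1)$ be a representation, and let $K$ be the closure of its image.
Put $P_\varrho:=(\widetilde B\times\PP^m)/\pi_1(B)$, and let $\OO_\varrho(1)$ be the line bundle on $P_\varrho$ induced by $\OO(1)$.
If $A$ is a line bundle on a complex manifold $Y$, then a $K$-invariant weight on $A\boxtimes\OO(1)$ induces a weight on $A\boxtimes\OO_\varrho(1)$, constant in the variable of $\widetilde B$.

\begin{lemma}\label{lem:flat}
Every bounded psh weight on $A\boxtimes\OO_\varrho(1)$ is induced by a $K$-invariant psh weight on $A\boxtimes\OO(1)$.
\end{lemma}

\begin{proof}
Lift the weight to a function $\Phi(\xi,y,v)$ on $A^\times\times\widetilde B\times(\CC^{m+1}\setminus\{0\})$, and fix $\xi$ and $v$.
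The function $f(y,k):=\Phi(\xi,y,kv)$ on $\widetilde B\times K$ is upper semi-continuous, subharmonic in $y$, and invariant under $(y,k)\mapsto(\gamma y,\varrho(\gamma)k)$ for $\gamma\in\pi_1(B)$.
This action is cocompact, so $f$ attains its maximum at a point $(y_0,k_0)$.
By the maximum principle and the invariance, $f$ is maximal on $\widetilde B\times\varrho(\pi_1(B))k_0$.
This set is dense, and the set where $f$ is maximal is closed. Hence $f$ is constant.
\end{proof}

We also use the following three results.

\begin{lemma}[{\L}ojasiewicz inequality, {\cite[Chapter IV, \S4]{M}}]\label{lem:loj}
Let $f$ be a holomorphic section of a Hermitian vector bundle on a compact complex manifold, with non-empty zero set $V$.
Then $d(p,V)\leq C|f(p)|^{2\nu}$ for some positive constants $C$ and $\nu$.
\end{lemma}

\begin{lemma}[regularized distance, {\cite[Chapter VI, Theorem 2]{S}}]\label{lem:dist}
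There are positive constants $c_1$, $c_2$, $C_\alpha$, depending only on $n$ and the multi-index $\alpha$, with the following property.
For every non-empty closed set $\Lambda\subset\mathbb{R}^n$ there is a function $\Delta$, smooth outside $\Lambda$, such that
\[
c_1d(\cdot,\Lambda)\leq\Delta\leq c_2d(\cdot,\Lambda),\qquad
|\partial^\alpha\Delta|\leq C_\alpha d(\cdot,\Lambda)^{1-|\alpha|}\ \text{ outside }\Lambda .
\]
\end{lemma}

\begin{lemma}[Kawamata covering, {\cite[Proposition 4.1.12]{L}}]\label{lem:kaw}
Let $\sum E_i$ be a simple normal crossing divisor on a projective manifold $S_1$, and let $l$ be a positive integer.
There is a finite surjective morphism $S\to S_1$ from a projective manifold such that the pull-back of $E_i$ is $lE_i'$ for each $i$, where $\sum E_i'$ is a simple normal crossing divisor.
\end{lemma}

\section{Systems of inequalities and their realization}

\subsection{The definition and the statement}

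Let $Y=T\times Y'$ be a projective manifold, and let $\Phi_A$ be a Fubini--Study weight on an ample line bundle $A$ on $Y$.

\begin{definition}\label{def:system}
A {\it system of inequalities} on $Y$ is a finite list $(Z_j,a_j,b_j,c_j)$, $1\leq j\leq J$, where $Z_j=T\times Z_j'$ is a projective manifold, $a_j,b_j\colon Z_j\to Y$ are morphisms over $T$, and the function $c_j$ is the difference of two Fubini--Study weights on one line bundle on $Z_j$.
A {\it solution} is a bounded function $u$ on $Y$ such that $\Phi_A+u$ is psh and
\[
u\circ a_j\leq u\circ b_j+c_j\quad\text{on }Z_j\qquad(1\leq j\leq J).
\]
\end{definition}

\begin{proposition}\label{prop:real}
For every system of inequalities on $Y$ there exist a projective bundle $X$ over a product of three projective spaces, a big line bundle $L$ on $X$, and an embedding $Y\subset X$ with $L|_Y=A$, such that the following hold.

$(a)$ If $\Psi$ is a bounded psh weight on $L$, then $\Psi|_Y-\Phi_A$ is a solution.

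$(b)$ If $u$ is a fibrewise Lipschitz solution, then $\Phi_A+u$ extends to a bounded psh weight on $L$. The extension can be chosen continuous if $u$ is continuous.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:real}}

We first replace the inequalities by equalities between weights which are invariant under compact groups.
We then realize these equalities on a reducible projective variety $V$, and finally we embed $V$ in $X$.

\subsubsection{Reduction to equalities}

Write $c_j=\Gamma_j^+-\Gamma_j^-$, where $\Gamma_j^\pm$ are Fubini--Study weights on a line bundle $G_j$.
After adding to both the Fubini--Study weight of a projective embedding of $Z_j$, we may assume that both come from embeddings.
The Fubini--Study weights $b_j^*\Phi_A+\Gamma_j^-$ and $a_j^*\Phi_A+\Gamma_j^+$ then come from embeddings $f_j^-$ and $f_j^+$ of $Z_j$ in $\PP^m$. By adding zero sections we take $m$ independent of $j$.
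Put
\[
F_0:=Y\times\PP^m,\qquad L_0:=A\boxtimes\OO(1),\qquad K_0:=U(m+1),
\]
and consider the embeddings $\alpha_j:=(a_j,f_j^-)$ and $\beta_j:=(b_j,f_j^+)$ of $Z_j$ in $F_0$.
Both $\alpha_j^*L_0$ and $\beta_j^*L_0$ are equal to the ample line bundle $N_j:=a_j^*A\otimes b_j^*A\otimes G_j$.
For $1\leq j\leq J$, put
\[
F_j:=Z_j\times\PP^1,\qquad L_j:=N_j\boxtimes\OO(1),\qquad K_j:=U(1)\times U(1)\subset U(2).
\]
Let $\alpha_j'$ and $\beta_j'$ be the embeddings of $Z_j$ in $F_j$ as $Z_j\times\{[1:0]\}$ and $Z_j\times\{[1:1]\}$.
We identify the pull-backs of $L_j$ with $N_j$ by means of the vectors $(1,0)$ and $(1,1)$.

Call a family $(\Phi_i)_{0\leq i\leq J}$ {\it compatible} if each $\Phi_i$ is a $K_i$-invariant bounded psh weight on $L_i$ and
\begin{equation}\label{eq:compat}
\alpha_j^*\Phi_0=\alpha_j'^*\Phi_j,\qquad\beta_j^*\Phi_0=\beta_j'^*\Phi_j\qquad(1\leq j\leq J).
\end{equation}
The invariance of $\Phi_0$ means that, for some function $u$ on $Y$,
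\begin{equation}\label{eq:Phi0}
\Phi_0=\Phi_A+u+\log\|v\|^2 .
\end{equation}

\begin{lemma}\label{lem:equal}
For a compatible family, the function $u$ in $(\ref{eq:Phi0})$ is a solution.
Conversely, every solution $u$ comes from a compatible family, whose members are fibrewise Lipschitz (resp. continuous) if $u$ is so.
\end{lemma}

\begin{proof}
By the choice of $f_j^\pm$, formula (\ref{eq:Phi0}) gives
\[
\beta_j^*\Phi_0-\alpha_j^*\Phi_0=u\circ b_j+c_j-u\circ a_j .
\]
If the family is compatible and $\xi\in N_j^\times$, then $\zeta\mapsto\Phi_j(\xi,(1,\zeta))$ is a subharmonic function of $\zeta\in\CC$ depending only on $|\zeta|$.
Its value at $0$ is therefore at most its value at $1$.
By (\ref{eq:compat}), this says $\alpha_j^*\Phi_0\leq\beta_j^*\Phi_0$, so $u$ is a solution.

Conversely, given a solution $u$, define $\Phi_0$ by (\ref{eq:Phi0}) and put
\[
\Phi_j:=\max\left\{\alpha_j^*\Phi_0+\log|v_0|^2,\ \beta_j^*\Phi_0+\log|v_1|^2\right\}.
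\]
This weight is bounded, psh and $K_j$-invariant, and it has the stated regularity.
It satisfies (\ref{eq:compat}) because $\alpha_j^*\Phi_0\leq\beta_j^*\Phi_0$.
\end{proof}

\subsubsection{Construction of a reducible variety}

A compact Lie group has a finitely generated dense subgroup.
Hence, for a curve $B$ of sufficiently large genus, there are representations $\varrho_i\colon\pi_1(B)\to K_i$ with dense images.
Put $V_0:=Y\times P_{\varrho_0}$ and $V_j:=Z_j\times P_{\varrho_j}$, with the line bundles $A\boxtimes\OO_{\varrho_0}(1)$ and $N_j\boxtimes\OO_{\varrho_j}(1)$.
Choose $2J$ distinct points $y_j,y_j'\in B$ and lifts of them to $\widetilde B$.
The fibres of $V_i\to B$ over these points, with their line bundles, are then identified with $(F_i,L_i)$.

For each $j$ take two copies of $Z_j\times\PP^1$, which we call {\it tubes}, with the line bundle pulled back from $N_j$.
Attach $Z_j\times\{0\}$ and $Z_j\times\{\infty\}$ in the first tube to the fibres of $V_0$ and $V_j$ over $y_j$, by $\alpha_j$ and $\alpha_j'$ respectively.
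Attach the second tube in the same way to the fibres over $y_j'$, by $\beta_j$ and $\beta_j'$.
This is a gluing along closed embeddings, so it gives a reduced proper scheme $V$ over $T$, and the line bundles glue to a line bundle $L_V$ (see \cite{F}).
Near a gluing point, $V$ is analytically isomorphic to an open subset of
\begin{equation}\label{eq:local}
(F_i\times\CC\times\{0\})\cup(Z_j\times\{0\}\times\CC)\subset F_i\times\CC^2,
\end{equation}
where we use the flat trivialization of $V_i$, and $L_V$ is the pull-back of $L_i$.

The pull-backs of line bundles of degree one on $B$ and on the factors $\PP^1$ of the tubes glue to a line bundle $H_V$.
For large $k$, the bundle $L_V\otimes H_V^k$ is ample on every irreducible component. Thus $V$ is projective.
Write $L_V$ as the quotient of two very ample line bundles.
Together with $V\to T$, they give an embedding
\[
V\subset P:=T\times\PP^{n_1}\times\PP^{n_2}
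\]
such that $L_V$ is the restriction of $L_P:=\OO(0,1,-1)$.
Let $\pi\colon P\to T$ be the projection.
Every irreducible component of $V$ is a manifold on which $\pi$ is a submersion.

\subsubsection{Extension of weights from $V$}

Call a weight on $L_V$ {\it admissible} if it is locally the restriction of a bounded, fibrewise Lipschitz psh weight on $L_P$ over an open subset of $P$.

\begin{lemma}\label{lem:ext}
There exist a projective bundle $X$ over $P$, a big line bundle $L$ on $X$, and an embedding $V\subset X$ with $L|_V=L_V$, such that every admissible weight on $L_V$ extends to a bounded psh weight on $L$.
The extension can be chosen continuous if the local extensions to $P$ are continuous.
\end{lemma}

\begin{proof}
Take a very ample line bundle $H$ on $P$ such that $M:=L_P\otimes H$ is ample and such that $V$ is the zero scheme of a section $f$ of $H^{\oplus l}$ for some $l$.
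Since $H^2$ is globally generated, there is a surjection $R\colon(H^{-1})^{\oplus n}\to H^{\oplus l}$ with $n>l$.
Then
\[
\mathcal{E}:=\left\{(\xi,\eta)\in L_P^{-1}\oplus(M^{-1})^{\oplus n}\ \middle|\ f\xi+R\eta=0\right\}
\]
is a vector bundle of rank $n+1-l\geq2$ on $P$.
Let $X$ be the bundle of lines in $\mathcal{E}$ and let $L$ be the dual of the tautological line bundle, so that $L^\times$ is the complement of the zero section in $\mathcal{E}$.
The subscheme $\{\eta=0\}$ of $X$ maps isomorphically onto $V$, and $L$ restricts to $L_V$ on it.
Some component of $\eta$ is a non-zero section of $L\otimes M^{-1}$, and $L\otimes M^k$ is ample for large $k$.
Therefore $L^{k+1}=(L\otimes M^k)\otimes(L\otimes M^{-1})^k$ is big.

Fix smooth metrics on $H$ and $L_P$ such that the induced metric on $M$ has positive curvature.
The equation of $\mathcal{E}$ gives
\begin{equation}\label{eq:E}
|f(p)|\,|\xi|\leq C\|\eta\|\qquad\text{for }(\xi,\eta)\in\mathcal{E}_p .
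\end{equation}

Let $\Phi_V$ be an admissible weight.
Choose finite open coverings $U_\mu''\Subset U_\mu'\Subset U_\mu$ of $P$, and bounded, fibrewise Lipschitz psh weights $\Phi_\mu$ on $L_P|_{U_\mu}$ which agree with $\Phi_V$ over $V\cap U_\mu$.
Away from $V$ we use smooth ones.

Given $p\in P$, take a point of $V$ nearest to $p$ and a component of $V$ containing it.
Since $\pi$ is a submersion on this compact manifold, paths in $T$ lift to it with length multiplied by a bounded factor.
Hence there is a point $p'\in V$ with $\pi(p')=\pi(p)$ and $d(p,p')\leq Cd(p,V)$.
The function $\Phi_\mu-\Phi_{\mu'}$ is bounded, fibrewise Lipschitz, and zero on $V$.
By comparing its values at $p$ and $p'$ when $p$ is close to $V$, and using Lemma \ref{lem:loj}, we obtain
\[
|\Phi_\mu-\Phi_{\mu'}|\leq C|f|^{2\nu}\qquad\text{on }U_\mu'\cap U_{\mu'}'
\]
for some $\nu>0$.
Together with (\ref{eq:E}), this gives a constant $C_0$ such that
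\begin{equation}\label{eq:close}
\left|e^{\nu\Phi_\mu(\xi)}-e^{\nu\Phi_{\mu'}(\xi)}\right|\leq C_0\|\eta\|^{2\nu}\qquad\text{on }\mathcal{E}|_{U_\mu'\cap U_{\mu'}'} .
\end{equation}

Choose smooth functions $\chi_\mu$ with compact support in $U_\mu'$ and equal to $1$ on $U_\mu''$.
Since $M$ has positive curvature, the functions $\nu\log\|\eta\|^2+\epsilon\chi_\mu$ are psh for some $\epsilon>0$.
Put $C_1:=C_0/(e^\epsilon-1)$ and
\[
\Psi_\mu(\xi,\eta):=\frac1\nu\log\left(e^{\nu\Phi_\mu(\xi)}+C_1e^{\epsilon\chi_\mu}\|\eta\|^{2\nu}\right).
\]
This is a bounded psh weight on $L$ over $U_\mu$.
Over a point $p\in P$, define
\[
\Psi:=\max\{\Psi_\mu\mid p\in U_\mu'\}.
\]
Suppose $p\in\partial U_\mu'$, and choose $\mu'$ with $p\in U_{\mu'}''$.
Near $p$ we have $\chi_\mu=0$ and $\chi_{\mu'}=1$, so (\ref{eq:close}) shows that $\Psi_\mu\leq\Psi_{\mu'}$ over the points of $U_\mu'$ near $p$.
Thus $\Psi$ is locally the maximum of a fixed finite set of the $\Psi_\mu$.
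It is therefore bounded and psh, and it is continuous if all the $\Phi_\mu$ are.
On $\{\eta=0\}$ it equals $\Phi_V$.
\end{proof}

\subsubsection{End of the proof}

Take $X$ and $L$ as in Lemma \ref{lem:ext}.
Embed $Y$ in $X$ as the submanifold $Y\times\{[1:0:\dots:0]\}$ of the fibre $F_0\subset V_0$ over $y_1$, and identify $L|_Y$ with $A$ by the vector $(1,0,\dots,0)$.

Let $\Psi$ be a bounded psh weight on $L$.
By Lemma \ref{lem:flat}, its restriction to $V_i$ is induced by a $K_i$-invariant weight $\Phi_i$ on $L_i$.
On a tube it is constant along each $\{z\}\times\PP^1$, by the maximum principle.
Hence (\ref{eq:compat}) holds, and $(a)$ follows from Lemma \ref{lem:equal}.

Conversely, let $u$ be a fibrewise Lipschitz solution, and take a compatible family $(\Phi_i)$ as in Lemma \ref{lem:equal}.
The weights which it induces on the $V_i$ and on the tubes glue to a weight $\Phi_V$ on $L_V$.
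Locally on $V$, this weight is the pull-back of some $\Phi_i$ by a holomorphic map to $F_i$ over $T$. At the gluing points this map is the projection in (\ref{eq:local}).
Since $F_i$ is the product of $T$ and a manifold, the map extends locally to a holomorphic map over $T$ on an open subset of $P$, and so does the identification of the line bundles.
Thus $\Phi_V$ is admissible, with continuous local extensions if $u$ is continuous.
Now $(b)$ follows from Lemma \ref{lem:ext}.
\qed

\section{Proof of Theorem \ref{main}}

\subsection{A system depending on a rotation}

Let $c_1$ and $c_2$ be the constants of Lemma \ref{lem:dist} for $\mathbb{R}^8=\CC^4$.
Fix $0<\lambda\leq1/6$ such that $\lambda^{-1}$ is an integer and $6\lambda c_2\leq c_1$.
Let $\theta\in\CC$ with $|\theta|=1$.
For $k\geq1$ put
\[
x_k:=\lambda^{2^k},\qquad\varepsilon_k:=\lambda^{8^k},\qquad\sigma_k:=\frac{\lambda^k}{\theta^k-1}\in\PP^1\setminus\{0\}.
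\]
Consider the endomorphism
\[
g(w_1,w_2,w_3,w_4):=(w_1^2,\ \lambda w_2,\ \lambda\theta w_3,\ w_4^8)
\]
of $Q:=(\PP^1)^4$, and the points $p_k:=(x_k,\lambda^k,\lambda^k\theta^k,\varepsilon_k)$.
They satisfy $g(p_k)=p_{k+1}$.

Let $Y:=Q\times Q\times(\PP^1)^2$, with coordinates
\[
z=(x,\sigma,\tau,\varepsilon),\qquad w,\qquad t=(t_+,t_-).
\]
The projection to $T$ is given by $x$.
Let $\Phi_A$ be the Fubini--Study weight of the Segre embedding of $Y$, and let $\Theta$ be the K\"ahler form $\ddb\Phi_A$.
Put $e_+:=(1,0)$, $e_-:=(0,1)$, and
\[
\iota_\pm(z):=\left(\pm x,\ \tau,\ \tau+\frac{\tau^2}{\sigma},\ \varepsilon\right),\qquad
\gamma(\sigma):=\log\frac{1+e^\delta|\sigma|^2}{1+|\sigma|^2},
\]
where $0<\delta<1$ will be chosen small.
Note that $0\leq\gamma\leq\delta$, and that $\gamma$ vanishes only at $\sigma=0$.
Our system for a function $u(z,w,t)$ is
\begin{align}
u(z,g(w),t)&\leq u(z,w,t),\label{eq:R1}\\
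u(z,p_1,t)&\leq u(z,\iota_\pm(z),t+\varepsilon^4e_\pm),\label{eq:R2}\\
u(z,p_1,e_++e_-)&\leq u(z,p_1,0)-\gamma(\sigma).\label{eq:R3}
\end{align}
Here (\ref{eq:R2}) stands for two inequalities, one for each sign.
The rational maps in it act on $x$ by a sign, and their other components do not involve $x$.
They therefore become morphisms on $T\times Z'$, where $Z'$ is a smooth projective modification of the $(\sigma,\tau,\varepsilon,t)$-space, and (\ref{eq:R2}) is understood on $T\times Z'$.
We take the modification to be an isomorphism over the set where $\sigma\neq0$ and $\tau,\varepsilon,t_\pm$ are finite.
Thus (\ref{eq:R1})--(\ref{eq:R3}) is a system in the sense of Definition \ref{def:system}.

The system is designed so that $u$ is monotone along the translation of $t_+$ when $\iota_+(z)$ lies on the orbit $\{p_k\}$, and along that of $t_-$ when $\iota_-(z)$ does.
By (\ref{eq:R3}) the two cannot hold for the same $z$.
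They do hold at the nearby points
\[
z_k^\pm:=(\pm x_k,\sigma_k,\lambda^k,\varepsilon_k),
\]
and this forces every solution to oscillate.

\begin{lemma}\label{lem:osc}
For every solution $u$ and every $k\geq1$,
\[
\max_{t\in\{0,e_+\}}\left|u(z_k^+,p_1,t)-u(z_k^-,p_1,t)\right|\geq\frac12\gamma(\sigma_k).
\]
\end{lemma}

\begin{proof}
Put $u_\pm(t):=u(z_k^\pm,p_1,t)$.
We have $\iota_\pm(z_k^\pm)=p_k=g^{k-1}(p_1)$.
Hence (\ref{eq:R2}), followed by $k-1$ applications of (\ref{eq:R1}), gives $u_\pm(t)\leq u_\pm(t+\varepsilon_k^4e_\pm)$ for $t\in\CC^2$.
Since $\varepsilon_k^{-4}$ is an integer, it follows that $u_\pm(t)\leq u_\pm(t+e_\pm)$.
Using also (\ref{eq:R3}), we obtain
\[
u_+(0)\leq u_+(e_+),\qquad u_-(e_+)\leq u_-(e_++e_-)\leq u_-(0)-\gamma(\sigma_k).
\]
Therefore $\gamma(\sigma_k)\leq(u_-(0)-u_+(0))+(u_+(e_+)-u_-(e_+))$.
\end{proof}

To construct a solution, we need a function which detects the orbit.
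Put $\Lambda:=\{0\}\cup\{p_k\mid k\geq1\}$.
Let $d(w)$ be the Euclidean distance from $w$ to $\Lambda$, with $d(w):=\infty$ on $Q\setminus\CC^4$.

\begin{lemma}\label{lem:psi}
There exist a function $\psi$ of class $C^{1,1}$ on $Q$ and a constant $c>0$ such that
\[
\psi|_\Lambda=0,\qquad\psi\geq c\min\{d,1\}^2,\qquad\psi\circ g\leq\psi,
\]
and such that $\ddb\,\psi(w)\geq-\Theta/2$ on $Y$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the regularized distance to $\Lambda$.
Its square has bounded second derivatives outside $\Lambda$ and gradient $O(d)$, so it is of class $C^{1,1}$.
Let $\chi$ be a smooth non-decreasing function on $[0,\infty)$ which is the identity near $0$ and is constant on $[(c_1\lambda)^2,\infty)$.
Let $\psi$ be a small positive multiple of $\chi(\Delta^2)$, extended to $Q$ by a constant.
Only the inequality $\psi\circ g\leq\psi$ requires a proof, and only at points $w$ with $\Delta(w)<c_1\lambda$.

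At such a point $d(w)<\lambda$.
As $\|p_k\|\leq2\lambda$, both $w$ and $\Lambda$ lie in the ball of radius $3\lambda$ about $0$, on which $g$ is $6\lambda$-Lipschitz.
Since $g(\Lambda)\subset\Lambda$, we get
\[
\Delta(g(w))\leq c_2d(g(w))\leq6\lambda c_2d(w)\leq\Delta(w).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exist}
If $\delta$ is sufficiently small, the system $(\ref{eq:R1})$--$(\ref{eq:R3})$ has a fibrewise Lipschitz solution.
If moreover $\sigma_k\to0$, this solution can be chosen continuous.
\end{lemma}

\begin{proof}
In this proof, $C$ denotes constants independent of $k$ and $\delta$.
We first construct a bounded function $\rho$ on $T$ with a narrow well at each $x_k$.
Put $r_k:=\varepsilon_k^2$ and
\[
h_k(x):=\frac1{|\log r_k|}\log\frac{\max\{|x-x_k|,r_k\}}{\sqrt{1+|x|^2}} .
\]
This is a continuous function on $T$ with $|h_k|\leq C$ and $\ddb h_k\geq-C8^{-k}\Theta$ on $Y$.
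The discs $D_k:=\{|x-x_k|<x_k/2\}$ are mutually disjoint.
Outside $D_k$ we have $|x-x_k|/\sqrt{1+|x|^2}\geq x_k/5$.
Since $\log x_k/\log r_k=4^{-k}/2$, it follows that
\begin{equation}\label{eq:hk}
h_k\leq C8^{-k}\ \text{ on }T,\qquad|h_k|\leq C4^{-k}\ \text{ on }T\setminus D_k .
\end{equation}

Let $\Sigma_k$ be the set of all $\sigma\in\PP^1\setminus\{0\}$ for which there is $\tau\in\CC$ with
\begin{equation}\label{eq:Sigma}
|\tau-\lambda^k|\leq r_k,\qquad\left|\tau+\tau^2/\sigma-\lambda^k\theta^k\right|\leq r_k .
\end{equation}
It contains $\sigma_k$. Put
\[
m_k:=2\sup_{\Sigma_k}\gamma\leq2\delta,\qquad\rho:=\sum_{k\geq1}m_kh_k .
\]
By (\ref{eq:hk}) and the disjointness of the $D_k$,
\begin{equation}\label{eq:tail}
\sum_{k\geq n}m_k|h_k|\leq C\sup_{k\geq n}m_k\qquad(n\geq1).
\end{equation}
Thus $\rho$ is bounded.
Its terms become non-positive after subtracting summable constants.
Hence $\rho$ is upper semi-continuous and quasi-subharmonic, with $\ddb\rho\geq-C\delta\Theta$.

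If $|\sigma_k|\leq1$, then (\ref{eq:Sigma}) and $4r_k\leq\lambda^{2k}$ give
\[
\frac{4\lambda^{2k}}{|\sigma|}\geq\frac{|\tau|^2}{|\sigma|}\geq\frac{\lambda^{2k}}{|\sigma_k|}-2r_k\geq\frac{\lambda^{2k}}{2|\sigma_k|},
\]
so that $|\sigma|\leq8|\sigma_k|$ on $\Sigma_k$.
Consequently, if $\sigma_k\to0$, then $m_k\to0$, and $\rho$ is continuous by (\ref{eq:tail}).

Suppose $|x-x_k|\leq r_k$. Then $\operatorname{Re}x>0$, so $h_l(-x)\geq h_l(x)$ for every $l$.
Moreover $|x+x_k|\geq x_k$, so $h_k(-x)-h_k(x)\geq1-4^{-k}/2\geq1/2$.
We conclude that
\begin{equation}\label{eq:well}
\rho(x)+\gamma(\sigma)\leq\rho(-x)\qquad\text{if }|x-x_k|\leq r_k\text{ and }\sigma\in\Sigma_k .
\end{equation}

Now fix a smooth function $\ell\colon\PP^1\to[0,1]$ with $\ell(0)=1$ and $\ell(1)=0$, and define
\[
u(z,w,t):=\psi(w)+\max\left\{\rho(x)+\gamma(\sigma)\ell(t_+),\ \rho(-x)+\gamma(\sigma)\ell(t_-)\right\}.
\]
This function is bounded and fibrewise Lipschitz, and it is continuous if $\sigma_k\to0$.
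The $C^2$-norm of $\gamma$ is at most $C\delta$, so $\Phi_A+u$ is psh for small $\delta$.
Inequality (\ref{eq:R1}) follows from Lemma \ref{lem:psi}, and (\ref{eq:R3}) holds with equality.

It remains to prove (\ref{eq:R2}).
The function $u$ is invariant under $(x,t_+,t_-)\mapsto(-x,t_-,t_+)$, so we only treat the sign $+$.
Since $u$ is continuous for fixed $x$, we may assume that $\sigma\neq0$ and that $\tau,\varepsilon,t_\pm$ are finite.
Put $w:=\iota_+(z)$, and recall that $\psi(p_1)=0$.

Assume first that $d(w)\geq\frac14\min\{|\varepsilon|^2,1\}$.
Then $\psi(w)\geq\frac c{16}\min\{|\varepsilon|^4,1\}$.
On the other hand, replacing $t_+$ by $t_++\varepsilon^4$ changes the maximum in the definition of $u$ by at most $C\delta\min\{|\varepsilon|^4,1\}$.
Thus (\ref{eq:R2}) holds provided $C\delta\leq c/16$.

Assume next that $d(w)<\frac14\min\{|\varepsilon|^2,1\}$.
Let $p$ be a point of $\Lambda$ nearest to $w$, and let $\varepsilon'$ be its last coordinate.
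Then $|\varepsilon|\leq\varepsilon'+1/4\leq1/2$, and hence $|\varepsilon-\varepsilon'|<|\varepsilon|/8$.
In particular $\varepsilon'\neq0$, so $p=p_k$ for some $k$, and $|\varepsilon|\leq\frac87\varepsilon_k$.
It follows that $\|w-p_k\|<|\varepsilon|^2/4<r_k$.
Therefore $|x-x_k|\leq r_k$ and $\sigma\in\Sigma_k$.
By (\ref{eq:well}), the maximum in the definition of $u$ equals its second entry for every $t$, and so it does not depend on $t_+$.
Since $\psi(w)\geq0$, inequality (\ref{eq:R2}) holds in this case as well.
\end{proof}

For each $\theta$, fix $\delta$ as in Lemma \ref{lem:exist}, and let $(X_\theta,L_\theta)$ be a realization of the system given by Proposition \ref{prop:real}.
By Lemma \ref{lem:exist} and Proposition \ref{prop:real} $(b)$, the big line bundle $L_\theta$ has a bounded semi-positive metric, and so it is nef.
If $\sigma_k\to0$, it has a continuous semi-positive metric.

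\subsection{Proof of Theorem \ref{main} $(i)$}

Suppose that $L_\theta$ has a continuous semi-positive metric.
By Proposition \ref{prop:real} $(a)$, the system has a continuous solution, which is uniformly continuous because $Y$ is compact.
The distance between $z_k^+$ and $z_k^-$ tends to $0$, so Lemma \ref{lem:osc} shows that $\gamma(\sigma_k)\to0$.
Thus $L_\theta$ has a continuous semi-positive metric if and only if
\[
\lim_{k\to\infty}\lambda^{-k}|\theta^k-1|=\infty .
\]
This fails for $\theta=1$, which proves $(i)$.
\qed

\subsection{Proof of Theorem \ref{main} $(ii)$}

Put $\eta_k:=\lambda^{k/2}+\omega(\sqrt{x_k})^{1/4}$. This sequence tends to $0$.
We take $\theta=e^{2\pi\sqrt{-1}\alpha}$, where the irrational number $\alpha\in(0,1)$ is defined by its continued fraction as follows.
Let $q_{-1}=0$, $q_0=1$, $q_1,\dots$ be the denominators of the convergents.
Once $q_n$ is determined, put $M_n:=\eta_{q_n}\lambda^{-q_n}$, and let the next partial quotient be $\lceil M_n/q_n\rceil$.
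Since $M_n\geq6^{q_n/2}\geq q_n$, we have
\[
M_n\leq q_{n+1}\leq3M_n .
\]

Write $\langle y\rangle$ for the distance from $y$ to $\mathbb{Z}$, so that $4\langle k\alpha\rangle\leq|\theta^k-1|\leq2\pi\langle k\alpha\rangle$.
For $n\geq1$, the standard properties of convergents (see \cite{Kh}) give
\[
\frac1{2q_{n+1}}\leq\langle q_n\alpha\rangle\leq\frac1{q_{n+1}},\qquad
\langle k\alpha\rangle\geq\langle q_n\alpha\rangle\quad(1\leq k<q_{n+1}).
\]
It follows that
\[
|\sigma_k|\leq\tfrac32\eta_{q_n}\quad(q_n\leq k<q_{n+1}),\qquad|\sigma_{q_n}|\geq\frac{\eta_{q_n}}{2\pi}.
\]
By the first inequality $\sigma_k\to0$, so $L_\theta$ has a continuous semi-positive metric.

Suppose that $L_\theta$ has a semi-positive metric with modulus $\omega$.
The corresponding solution is the sum of a smooth function and a function with modulus $\omega$.
Lemma \ref{lem:osc} then gives, for large $k$,
\[
\gamma(\sigma_k)\leq C\bigl(x_k+\omega(\sqrt{x_k})\bigr)\leq2C\eta_k^4 .
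\]
But $\gamma(\sigma)$ is at least a positive constant times $|\sigma|^2$ near $0$, so $\gamma(\sigma_{q_n})$ is at least a positive constant times $\eta_{q_n}^2$.
This is a contradiction for large $n$.
\qed

\subsection{Proof of Theorem \ref{main} $(iii)$}

We use an orbifold version of Mumford's ruled surface \cite[Chapter I, Example 10.6]{H}.
Choose an odd integer $m\geq3$ and a positive integer $l$ such that $r_0:=2l/m$ lies in $(r,s)$ and is not an integer.
Let
\[
\Gamma=\Bigl\langle a_1,b_1,a_2,b_2,a_3,b_3,c\ \Bigm|\ \textstyle\prod_i[a_i,b_i]=c,\ c^m=1\Bigr\rangle
\]
be a cocompact Fuchsian group acting on the unit disc $\mathbb{D}$, with $c$ a rotation about $0$.
Put $\zeta:=e^{2\pi\sqrt{-1}/m}$.
Every element of $SU(2)$ is a commutator, so there is a representation $\varrho\colon\Gamma\to SU(2)$ such that $\varrho(c)=\operatorname{diag}(\zeta,\zeta^{-1})$, $\varrho(b_1)=\varrho(b_2)=1$, and $\varrho(a_1)$, $\varrho(a_2)$ generate a dense subgroup.
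Let $\Gamma_0\subset\Gamma$ be a torsion-free normal subgroup of finite index.
Its image is still dense, since $SU(2)$ is connected.

The ruled surface $W:=(\mathbb{D}\times\PP^1)/\Gamma_0$ has the finite quotient $S_0:=(\mathbb{D}\times\PP^1)/\Gamma$.
This is a projective surface with two cyclic quotient singularities, which come from the two fixed points of $c$.
The line bundle $\OO(m)$ and the weight $m\log\|v\|^2$ descend to $S_0$.
The weight is smooth and psh outside the singular points.
Near a fixed point of $c$, it is given in an invariant frame by
\begin{equation}\label{eq:FS}
m\log(1+|w|^2),
\end{equation}
where $w$ is the affine coordinate of $\PP^1$ vanishing at that point.

Let $S_1\to S_0$ be the minimal resolution, with exceptional curves $E_i$.
Near each singular point, $S_0$ is the toric surface of the first quadrant for a lattice $\mathbb{Z}^2+\mathbb{Z}(a/m,1/m)$, where $a$ is prime to $m$ and the second coordinate corresponds to $w$.
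The resolution is toric (see \cite[\S2.6]{Fu}), and the monomial $w^m$ vanishes along $E_i$ to some order $n_i\geq1$.
The primitive vector of the ray adjacent to $(1,0)$ forms a lattice basis with $(1,0)$, so its second coordinate is $1/m$.
Thus $n_i=1$ for some $i$.

Let $S\to S_1$ be the covering of Lemma \ref{lem:kaw}, and let $L$ and $\Phi$ be the pull-backs to $S$ of the above line bundle and weight.
In local coordinates in which the curves $E_i'$ are given by $y_i=0$, we have
\[
|w|^2=|h|^2\prod_i|y_i|^{n_ir_0},
\]
where $h$ is holomorphic and does not vanish identically on any component of the $E_i'$.
By (\ref{eq:FS}), the weight $\Phi$ is psh and of class $C^r$.
At a general point of a curve $E_i'$ with $n_i=1$, the function (\ref{eq:FS}) is comparable to $|y_i|^{r_0}$.
Since $r_0<s$ is not an integer, Taylor's formula shows that $\Phi$ is not of class $C^s$.

It remains to show that a continuous function $u$ on $S$ for which $\Phi+u$ is psh must be constant.
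Take a connected smooth projective surface $S'$ with generically finite surjective morphisms to $S$ and to $W$ over $S_0$, and regard $u$ as a function on $S'$.
The morphism $q\colon S'\to W$ is a finite unramified covering over a dense Zariski open set $W^\circ$.
For each integer $k\geq1$, the function
\[
u_k(p):=\frac1k\log\sum_{q(p')=p}e^{ku(p')}
\]
is bounded on $W^\circ$, and $m\log\|v\|^2+u_k$ is psh there.
This weight extends to a bounded psh weight over $W$.
We divide it by $m$ and apply Lemma \ref{lem:flat}.
As $SU(2)$ acts transitively on the unit sphere, $u_k$ is constant.
Hence all power sums of the values of $e^u$ on the fibres of $q$ are constant, so $u$ takes only finitely many values on the dense connected set $q^{-1}(W^\circ)$.
Therefore $u$ is constant.
\qed

\section{Further examples and proof of Corollary \ref{main_cor}}

\begin{example}
Let $\mathcal{E}$ be the vector bundle of Lemma \ref{lem:ext} for the pair $(X_\theta,L_\theta)$ with $\theta=1$.
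A weight on $L_\theta$ is the logarithm of the square of a complex Finsler metric on $\mathcal{E}$, not necessarily convex.
Thus $\mathcal{E}^*$ is a nef vector bundle on a product of three projective spaces with the following property.
Its dual has a Finsler metric with psh logarithm which is comparable to a Hermitian metric, but it has no continuous one.
\end{example}

\begin{example}\label{eg:big}
Let $(S,L,\Phi)$ be as in \S4.4, and let $A$ be an ample line bundle on $S$ with a smooth psh weight $\Phi_A$.
Let $X$ be the bundle of lines in $L^{-1}\oplus A^{-1}$, and let $\widetilde L$ be the dual of the tautological line bundle on this threefold.
As in the proof of Lemma \ref{lem:ext}, $\widetilde L$ is big.
The function
\[
(\xi,\eta)\mapsto\log\left(e^{\Phi(\xi)}+e^{\Phi_A(\eta)}\right)
\]
is a psh weight on $\widetilde L$ of class $C^r$.
On the other hand, the restriction of $\widetilde L$ to the section $\{\eta=0\}$ is $L$.
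Hence $\widetilde L$ has no semi-positive metric of class $C^s$.
\end{example}

\begin{proof}[Proof of Corollary \ref{main_cor}]
For the first two implications in (\ref{eq:chain}), apply Example \ref{eg:big} to the pairs $(s,s+1)$ and $(r,s)$.
For the third, apply Theorem \ref{main} $(ii)$ with $\omega(t)=t^{\min\{r,1\}}$.
The fourth is covered by Theorem \ref{main} $(i)$, and the last by \cite[Example 5.4]{BEGZ}.
\end{proof}

\end{document}
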